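# Exact asymptotics for multi-hop visibility through Poissonian obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mu and Sapozhnikov determined, up to constant factors, the probability that a path of $N+1$ segments reaches distance $r$ through the vacant set of a Boolean model, of Poisson cylinders, or of Brownian interlacements. We find the exact asymptotics in every case of their theorem. The leading constant is the product of an explicit model factor and a universal number $K_{d,N}=N^{-3dN/2}e^{O(N)}$. We also show that the path, conditioned to exist, is essentially unique, and we identify its limit law.

## 1. Introduction

Write $B(S,\rho)$ for the closed $\rho$-neighbourhood of $S$, $B(r)=B(0,r)$, and $\kappa_k$ for the volume of the unit ball of $\mathbb R^k$. We use $|\cdot|$ for norms, lengths and volumes. We consider three Poisson processes of obstacles in $\mathbb R^d$. In each, a compact set $S$ is *vacant* (meets no obstacle) with probability $e^{-T(S)}$.

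* **Boolean model**, $d\ge2$. Here $T(S)=\alpha\,\mathbb E|B(S,\varrho)|$, with $\mathbb E\varrho^d<\infty$. Balls of radius zero play no role, so we assume $\varrho>0$.
* **Poisson cylinders**, $d\ge3$. Here $T(S)=\alpha\,\mathbb E|\varpi B(S,\rho)|$, where $\varpi$ is the orthogonal projection onto a uniformly random hyperplane through $0$.
* **Brownian interlacements**, $d\ge3$. Here $T(S)=\alpha\operatorname{cap}B(S,\rho)$, with capacity defined by the Green function of $\frac12\Delta$.

Fix $N\ge0$ and put $n=N+1$, $m=d-1$, $D=dN+m$. A *route* is a tuple $x=(x_1,\dots,x_n)\in(\mathbb R^d)^N\times\partial B(r)$. Its trace is $L_x=\bigcup_i[x_{i-1},x_i]$, where $x_0=0$. The route is *admissible* if $L_x\subset B(r)$, and *vacant* if $L_x$ is vacant.

Let $P^N_{\rm vis}(r)$ be the probability that a vacant admissible route exists. Write $T(\ell)$ for $T$ of a segment of length $\ell$, and $f(r)=e^{-T(r)}$. Let $\lambda=\lambda_r$ equal $1/\log r$ for interlacements in $d=3$, and $1$ otherwise. Set
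$$\delta=\frac1{r\lambda^2},\qquad h=\sqrt{r/\lambda},\qquad \mathcal N_r=\Big(\frac r\delta\Big)^{d-1}\Big(\frac h\delta\Big)^{dN}.$$

### Previous results

The best known estimate is the main theorem of Mu and Sapozhnikov [1], which extends their result [2] for $N=0$:
$$c\,\mathcal N_rf(r)\le P^N_{\rm vis}(r)\le C\,\mathcal N_rf(r).$$
The constants are unspecified and depend on $d$, $N$ and the model. The same authors proved a limit law for the visible window around a given visible point [3], and a law of large numbers for the longest vacant segment in a ball [4].

For the Boolean model with $N=0$, the question is a sphere covering problem. Calka, Michel and Porret-Blanc [5] obtained tail bounds for it. Using Janson's covering theorem [6], they also obtained Gumbel limits in two other regimes, those of small and of distant obstacles.

### New results

Rotate a route so that $x_n=re_1$, and write $x_i=(rt_i,hy_i)\in\mathbb R\times\mathbb R^m$. Its *shape* is $s=(t_i,y_i)_{i\le N}\in\mathbb R^{dN}$. The shape is defined up to the action of $O(m)$, and all sets of shapes below are $O(m)$-invariant. With $t_0=0$, $t_n=1$ and $y_0=y_n=0$, put
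$$\tau_i=t_i-t_{i-1},\qquad v_i=\frac{y_i-y_{i-1}}{\tau_i},\qquad \mathcal E(s)=\frac12\sum_{i=1}^n\tau_i|v_i|^2 .$$
Let $\mathcal G$ be the set of shapes with all $\tau_i>0$ and all $v_i\ne v_{i+1}$. For $N=0$ it is a single point, of measure one.

Let $z=((\eta_i,\xi_i)_{i\le N},\xi_n)\in(\mathbb R\times\mathbb R^m)^N\times\mathbb R^m=\mathbb R^D$, and set $\xi_0=0$ and $\eta_0=\eta_n=0$. Define $\phi_z:[0,1]\to\mathbb R^m$ to be affine on each $(t_{i-1},t_i)$, going from $\xi_{i-1}-\eta_{i-1}v_i$ to $\xi_i-\eta_iv_i$. For $s\in\mathcal G$ the linear map $z\mapsto\phi_z$ is injective. Hence
$$z\longmapsto\frac{\kappa_{d-2}}{2(d-1)\kappa_{d-1}}\int_0^1|\phi_z(t)|\,dt$$
is the support function of a convex body $\Pi_s\subset\mathbb R^D$ of positive volume. Define
$$K_{d,N}=d\kappa_d\int_{\mathcal G}e^{-\mathcal E(s)}\,|\Pi_s|\,ds .$$

The model enters the leading constant through two numbers $a$ and $b$. In the table, $\chi=\max(1,d-3)$.

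| Model | $a$ | $b$ |
|---|---|---|
| Boolean | $\alpha\kappa_{d-1}\mathbb E\varrho^{d-1}$ | $\alpha(d-1)\kappa_{d-1}\mathbb E\varrho^{d-2}$ |
| Cylinders | $\alpha\kappa_{d-2}\rho^{d-2}\,\Gamma(\frac d2)^2/\big(\Gamma(\frac{d-1}2)\Gamma(\frac{d+1}2)\big)$ | $(d-2)a/\rho$ |
| Interlacements | $\frac12\alpha\chi(d-1)\kappa_{d-1}\rho^{d-3}$ | $\chi a/\rho$ |

**Theorem 1.** In all three models, for every $N\ge0$,
$$\lim_{r\to\infty}\frac{P^N_{\rm vis}(r)}{\mathcal N_r\,f(r)}=K_{d,N}\;a^{-dN/2}\;b^{\,dN+d-1}.$$

**Theorem 2.** Condition on the existence of a vacant admissible route, and let $r\to\infty$.

1. For any measurable choice of such a route, its shape converges in law, modulo $O(m)$, to the law on $\mathcal G$ with density proportional to $e^{-a\mathcal E(s)}|\Pi_s|$.
2. The supremum of the Hausdorff distances between traces of vacant admissible routes, divided by $\delta$, is tight.

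**Proposition 3.** We have $0<K_{d,N}<\infty$, and $K_{d,N}=N^{-3dN/2}e^{O(N)}$ as $N\to\infty$ with $d$ fixed. Moreover,
$$K_{d,0}=d\kappa_d\kappa_{d-1}\Big(\frac{\kappa_{d-2}}{4(d-1)\kappa_{d-1}}\Big)^{d-1},\qquad K_{2,1}=\frac{\pi}{288}.$$

For example, the planar Boolean model satisfies
$$P^1_{\rm vis}(r)\sim\frac{\pi\alpha^2}{72\,\mathbb E\varrho}\,r^5\,e^{-\alpha(2r\mathbb E\varrho+\pi\mathbb E\varrho^2)},$$
and interlacements in $\mathbb R^3$ satisfy $P^0_{\rm vis}(r)\sim\frac{\pi^2\alpha^2}{4\rho^2}(r/\log r)^4f(r)$.

### Method

The vacant routes near a given vacant route form, asymptotically, the zero cell of a Poisson hyperplane tessellation of $\mathbb R^D$. This is analogous to the description of holes in dense coverings by Hall [7] and Janson [6]. Our lower bound uses the harmonic mean formula (see Aldous [8]). Our upper bound uses large boxes, in the spirit of Pickands [9].

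The scales, the shrinking of obstacles, and the transport of equilibrium measures come from [1, 2]. We do not use the theorems of those papers.

Throughout, $r$ is large. Constants $c,C$ may depend on $d$, $N$ and the model. The *abscissa* of a point is its first coordinate, and $|y|=\max_i|y_i|$.

## 2. Local coordinates and four estimates

Put $\beta=r\delta/h$. Let $x$ be the route with $x_n=re_1$ and shape $s$, and write $L_s=L_x$. For $z\in\mathbb R^D$ with $\delta|\xi_n|<r$, define the route $x^z$ by
$$x_i^z=x_i+(\beta\eta_i,\delta\xi_i)\quad(i\le N),\qquad x^z_n=\big(\sqrt{r^2-\delta^2|\xi_n|^2},\ \delta\xi_n\big).$$
For finite $F\subset\mathbb R^D$ let $L_F=\bigcup_{z\in F}L_{x^z}$.

Suppose $s\in\mathcal G$. Let $g_i$ and $g_i^z$ be the affine functions whose graphs contain the $i$th segments of $L_x$ and $L_{x^z}$. The slope of $g_i$ is $v_ih/r$. So at the abscissa of $x_j^z$, for $j\in\{i-1,i\}$,
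$$g_i^z-g_i=\delta(\xi_j-\eta_jv_i)\quad(j\le N),\qquad g_n^z-g_n=\delta\big(\xi_n+o(|\xi_n|)\big)\quad(j=n).\tag{1}$$

For bounded $z,z'$, the Hausdorff distance satisfies
$$d_H(L_{x^z},L_{x^{z'}})\le C_s\,\delta|z-z'|+o(\delta),\tag{2}$$
uniformly for $s$ in compact subsets of $\mathcal G$. Indeed, corresponding points differ by $O(\delta|z-z'|)$ transversally and by $O(\beta|z-z'|)$ in abscissa, and all slopes are $O(h/r)$.

Call $p\in L_x$ a *bulk point* if its distance from each of $x_0,\dots,x_n$ is at least
$$r_*=re^{-\sqrt{\log r}}.$$
Note that $\log r_*\sim\log r$, while $r_*=o(r/\log^Ar)$ for every $A$.

Fix $s\in\mathcal G$, a finite nonempty $F$, and numbers $q\ge0$, $\rho>0$. Put $\psi(t,u)=\max_{z\in F}\langle\phi_z(t),u\rangle-q$. By (2), for some $M$,
$$B(L_x,\rho-M\delta)\subset B(L_F,\rho-q\delta)\subset B(L_x,\rho+M\delta).\tag{3}$$
Let $p$ be a bulk point of abscissa $rt$. By (1), near $p$ the path $L_{x^z}$ is a line through $p+\delta(\phi_z(t)+o(1))$, at angle $O(\delta/r)$ to $L_x$. Therefore the ray from $p$ in a unit direction $u\perp L_x$ leaves $B(L_F,\rho-q\delta)$ at distance
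$$\rho+\delta\big(\psi(t,u)+o(1)\big),\tag{4}$$
uniformly in $p$ and $u$.

Let $T_q$ be defined like $T$, with all radii reduced by $q$ and obstacles of negative radius deleted. Let $du$ be the uniform probability measure on $S^{m-1}$, and set
$$W_s(F)=b\int_0^1\!\!\int\max_{z\in F}\langle\phi_z(t),u\rangle\,du\,dt,\qquad w=h\log^7r .$$

**Proposition 4.** The following hold in all three models.

**(E1)** Let $S\subset B(2r)$ be a connected union of at most $2n$ segments, containing $0$ and $re_1$.

* (a) $T(S)\ge T(r)$.
* (b) If $S\not\subset B([0,re_1],w)$, then $T(S)\ge T(r)+\log^2r$.
* (c) Suppose $S$ contains the graphs of two affine maps $g,\tilde g:I\to\mathbb R^m$ bounded by $r^{2/3}$, where $I\subset[0,r]$ is an interval with $|I|\ge r^{3/4}$. Then $T(S)\ge T(r)+c\lambda^2|I|\min(1,\max_I|g-\tilde g|)$.

**(E2)** Fix $A>0$. Uniformly over shapes with all $\tau_i\ge\log^{-A}r$ and $|y|\le\log^Ar$,
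$$T(L_s)-T(r)=(a+o(1))\,\mathcal E(s)+o(1).$$

**(E3)** For fixed $s\in\mathcal G$, $q\ge0$ and finite nonempty $F$,
$$T_{q\delta}(L_F)-T(L_s)\to W_s(F)-bq.$$

**(E4)** If $\ell\le4r$ and $0\le q\le r^{-1/3}$, then $T(\ell)-T_q(\ell)\le C(1+q\ell\lambda_r^2)$.

We prove Proposition 4 in Sections 4 and 5. First we deduce the theorems from it.

## 3. Proof of Theorems 1 and 2

### 3.1 Boxes

Give the space of routes the product $dx$ of Lebesgue measure and surface measure. Put $J=\beta^N\delta^{mn}$. For a function $\Psi$ of the shape,
$$J^{-1}\int\Psi\,dx=d\kappa_d\,\mathcal N_r\int\Psi\,ds.\tag{5}$$

Let $B_M$ be the ball of radius $M$ in $\mathbb R^D$. For fixed $M\ge1$ and for $1\le Y\le r$, define
$$Q_{M,Y}(x)=\Big\{x^z:\ Y^2\sum\eta_i^2+\sum|\xi_i|^2\le M^2\Big\},$$
and extend the definition to all $x$ by rotation. This box has measure $(1+o(1))JY^{-N}|B_M|$.

Within a box, the direction of the endpoint varies by $O(\delta/r)$. The ratio of the side lengths $\beta/Y$ and $\delta$ lies in $[1/r,r]$. Hence $x\in Q_{M-o(1),Y}(x')$ implies $x'\in Q_{M,Y}(x)$, for a suitable $o(1)$. Uniformly in $x'$ and $Y$, therefore,
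$$\operatorname{meas}\{x:\ x'\in Q_{M,Y}(x)\}\ge(1-o(1))\,JY^{-N}|B_M|.\tag{6}$$
If $x'\in Q_{M,Y}(x)$ is admissible, then $L_x\subset B(2r)$ and the shapes of $x$ and $x'$ differ by $o(1)$, again uniformly.

**Lemma 5.** If $L_x\subset B(2r)$ and $|y|\le MY$, then
$$\mathbb P[Q_{M,Y}(x)\text{ contains a vacant route}]\le C_M\,e^{-T(L_x)}.$$

*Proof.* Take a segment of $L_x$ of length $\ell\ge4$. The sine of its angle with $x_n$ is at most $2MYh/\ell$. Within the box, its endpoints move by at most $r^{-1/3}$ in total. Perpendicularly to the segment they move by at most
$$q=\min(r^{-1/3},\,C_Mr\delta/\ell).$$

Trim unit length from both ends of the segment. An obstacle that meets the trimmed segment after its radius is reduced by $q$ blocks every route in the box. The other obstacles meeting the segment have mean number
$$T(\ell)-T_q(\ell-2)\le2T(1)+C(1+q\ell\lambda^2)\le C_M,$$
by (E4). The obstacles meeting a segment of length less than $4$ have bounded mean number.

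So the obstacles that block the whole box have mean number at least $T(L_x)-C_M$. ∎

### 3.2 Degenerate shapes are negligible

**Lemma 6.** Let $\Psi_r(s)=e^{T(r)-T(L_s)}\mathbf 1\{L_s\subset B(2r)\}$. Then
$$\int(1+|y|)^N\,\big|\Psi_r-\mathbf 1_{\mathcal G}e^{-a\mathcal E}\big|\,ds\to0.$$

*Proof.* Take $A=7dN+7$ and $\varepsilon=\log^{-A}r$. On the shapes covered by (E2), dominated convergence applies because $\mathcal E\ge2|y|^2$. It remains to show that the other shapes contribute $o(1)$ to $\int(1+|y|)^N\Psi_r\,ds$.

By (E1b), shapes with $L_s\not\subset B([0,re_1],w)$ contribute at most $r^Ce^{-\log^2r}$. For all other shapes, $|y|\le\log^7r$ and $t_i\in[-w/r,1+w/r]$.

Among these, consider the shapes with $|t_i-t_j|\le\varepsilon$ for some $0\le i<j\le n$. They have measure at most $C\varepsilon\log^{7mN}r$. The same bound holds for the remaining shapes with some $|v_i-v_{i+1}|\le\varepsilon^2$. Indeed, $v_i-v_{i+1}$ is affine in $y_i$, with coefficient $(t_{i+1}-t_{i-1})/(\tau_i\tau_{i+1})$ of modulus at least $\varepsilon$. Since $\Psi_r\le1$ by (E1a), both sets contribute $O(\varepsilon\log^{7dN}r)=o(1)$.

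Any shape still left has $t_1,\dots,t_N\in(0,1)$ and $\tau_i>0>\tau_{i+1}$ for some $i$. Segments $i$ and $i+1$ both lie over $I=[r(t_i-\varepsilon),rt_i]$, where their separation reaches $h\varepsilon^3\ge1$. By (E1c), $\Psi_r\le e^{-c\lambda^2\varepsilon r}$ for these shapes. ∎

The compact sets
$$\mathcal K_j=\{s:\ |y|\le j,\ \text{all }\tau_i\ge1/j,\ \text{all }|v_i-v_{i+1}|\ge1/j\}$$
exhaust $\mathcal G$. Split the admissible routes with shape outside $\mathcal K_{j+1}$ into the classes $Y\le1+|y|<2Y$, for $Y=1,2,4,\dots$

If a class contains a vacant route, then by (6) with $M=2$, the centres of boxes containing that route have measure at least $cJY^{-N}$. Each such centre has shape outside $\mathcal K_j$ and satisfies $Y/2\le1+|y|\le2Y+1$. Apply Markov's inequality, Lemma 5 and (5), and sum over $Y$. This gives
$$\mathbb P[\exists\text{ vacant admissible route with shape}\notin\mathcal K_{j+1}]\le C\mathcal N_rf(r)\int_{\mathcal K_j^c}(1+|y|)^N\Psi_r\,ds.\tag{7}$$
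By Lemma 6, the integral tends to $0$ as $r\to\infty$ and then $j\to\infty$.

For compact $\mathcal K\subset\mathcal G$, let $V_{\mathcal K}$ be the event that some route with shape in $\mathcal K$ is vacant. Such routes are admissible for large $r$. We will prove
$$\frac{\mathbb P[V_{\mathcal K}]}{\mathcal N_rf(r)}\to\nu(\mathcal K),\qquad\text{where }\ \nu(ds)=d\kappa_d\,b^De^{-a\mathcal E(s)}|\Pi_s|\,ds.\tag{8}$$

### 3.3 The limiting tessellation

We use the following classical facts [10, §§10.3–10.4]. Take a stationary Poisson hyperplane process in $\mathbb R^D$ whose normal directions span $\mathbb R^D$. Its *associated zonoid* is the body whose support function at $z$ is half the mean number of hyperplanes meeting $[0,z]$. The mean number $\gamma$ of cells per unit volume equals the volume of this zonoid. The cell $Z_0$ containing $0$ is, up to translation, the volume-weighted typical cell, so $\mathbb E[1/|Z_0|]=\gamma$.

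Fix $s\in\mathcal G$. Consider the hyperplanes $\{z:\langle\phi_z(t),u\rangle=p\}$, where $(t,u,p)$ is Poisson on $[0,1]\times S^{m-1}\times\mathbb R$ with intensity $\frac b2\,dt\,du\,dp$. Since $\int|u_1|\,du=2\kappa_{m-1}/(m\kappa_m)$, the associated zonoid is $b\Pi_s$. Thus $\gamma=b^D|\Pi_s|$.

By the symmetry $u\mapsto-u$, the mean number of hyperplanes separating a finite set $F$ is $W_s(F)$. Hence
$$\mathbb P[F\text{ lies in one cell}]=e^{-W_s(F)}.\tag{9}$$
Let $H_s(E)$ be the mean number of cells meeting $E$. For finite $E$, inclusion–exclusion within each cell gives
$$H_s(E)=\sum_{\emptyset\ne F\subset E}(-1)^{\#F-1}e^{-W_s(F)}.\tag{10}$$

We also have
$$H_s(B_M)\le b^D|\Pi_s|\,|B_M|+CM^{D-1},\tag{11}$$
uniformly on compact subsets of $\mathcal G$. The first term bounds the mean number of cells inside $B_M$. For the second, cover $\partial B_M$ by $O(M^{D-1})$ unit balls. Each meets at most $2^k$ cells, where $k$ is the Poisson number of hyperplanes meeting it.

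### 3.4 Upper bound in (8)

Fix $s\in\mathcal G$ and a finite $\varepsilon$-net $E\subset B_M$. Suppose $Q_{M,1}(x)$ contains a vacant route. By (2), some $x^z$ with $z\in E$ is vacant after all radii are reduced by $q\delta$, where $q=(C_s+1)\varepsilon$. By inclusion–exclusion, (E3) and (10), the latter event has probability
$$\sum_{\emptyset\neq F\subset E}(-1)^{\#F-1}e^{-T_{q\delta}(L_F)}=e^{-T(L_s)}\big(e^{bq}H_s(E)+o(1)\big).$$
Using (E2) and letting $\varepsilon\to0$, we get
$$\limsup_{r\to\infty} f(r)^{-1}\,\mathbb P[Q_{M,1}(x)\text{ contains a vacant route}]\le e^{-a\mathcal E(s)}H_s(B_M).$$

Let $\mathcal K'\subset\mathcal G$ be a compact neighbourhood of $\mathcal K$. Define
$$\Xi_M=\frac{\operatorname{meas}\{x:\ \text{shape}(x)\in\mathcal K',\ Q_{M,1}(x)\text{ contains a vacant route}\}}{J\,|B_M|}.$$
For large $M$, Lemma 5 and (E1a) justify the reverse Fatou lemma. Together with (5) and (11), it gives
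$$\limsup_{r\to\infty}\frac{\mathbb E\,\Xi_M}{\mathcal N_rf(r)}\le\nu(\mathcal K')+\frac{C_{\mathcal K'}}M.\tag{12}$$
By (6), $\Xi_M\ge1-o(1)$ on $V_{\mathcal K}$. Let $M\to\infty$ and then $\mathcal K'\downarrow\mathcal K$ to obtain the upper bound.

### 3.5 Lower bound in (8)

**Lemma 7.** Fix $s\in\mathcal K$, and let $x$ have shape $s$ and $x_n=re_1$. For every route $x'$ with shape in $\mathcal K$, one of the following holds:

* $T(L_x\cup L_{x'})\ge T(r)+\log^2r$;
* $x'=x^z$ for some $z$, and $T(L_x\cup L_{x'})\ge T(r)+c_s|z|$.

*Proof.* By (E1b) we may assume $L_{x'}\subset B([0,re_1],w)$. Then $x'=x^z$ for some $z$, and $L_{x'}$ is the graph of a piecewise affine function $\tilde g$ with $N$ breakpoints. Let $L_x$ be the graph of $g$, and put $\varepsilon=\frac14\min_i\tau_i$.

Suppose one of the $N$ intervals $(r(t_i-\varepsilon),r(t_i+\varepsilon))$ contains no breakpoint of $\tilde g$. The second difference of $g-\tilde g$ across it has norm $\varepsilon h|v_{i+1}-v_i|\to\infty$. Applying (E1c) to one half of the interval gives the first alternative.

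Otherwise the $i$th interval contains the $i$th breakpoint, for every $i$. The $i$th segments of both paths then lie over $I_i=[r(t_{i-1}+\varepsilon),r(t_i-\varepsilon)]$. Put $\Delta=\max_i\max_{I_i}|g_i^z-g_i|$. Since these functions are affine, $|g_i^z-g_i|\le C_s\Delta$ on all of $[0,r]$.

By (1), and because $v_i\ne v_{i+1}$, it follows that $\delta|z|\le C_s\Delta$. Now (E1c) gives
$$T(L_x\cup L_{x'})-T(r)\ge c_s\min(1/\delta,|z|),$$
which implies one of the two alternatives. ∎

Let $X$ be $J^{-1}$ times the measure of the set of vacant routes with shape in $\mathcal K$. Write $\mathbb E^x$ for expectation given that $x$ is vacant. By Fubini's theorem,
$$\mathbb P[V_{\mathcal K}]\ge\mathbb P[X>0]=J^{-1}\int_{\text{shape}(x)\in\mathcal K}e^{-T(L_x)}\,\mathbb E^x[1/X]\,dx.\tag{13}$$

Fix the shape $s$ of $x$. Let $X_M=|\{z\in B_M:x^z\text{ is vacant}\}|$, and let $X_M'$ be the contribution to $X$ of routes outside $Q_{M,1}(x)$. Then $X\le(1+o(1))X_M+X'_M$.

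By (E3), (9) and bounded convergence, for every $k\ge1$,
$$\mathbb E^x[X_M^k]\to\int_{B_M^k}e^{-W_s(\{0,z_1,\dots,z_k\})}\,dz_1\cdots dz_k=\mathbb E\big[|Z_0\cap B_M|^k\big].$$
These variables are bounded, so $X_M$ converges in law to $|Z_0\cap B_M|$. By Lemma 7 and (E2),
$$\mathbb E^x[X'_M]\le C_s\int_{|z|>M}e^{-c_s|z|}\,dz+r^Ce^{-\log^2r}.$$
Letting $r\to\infty$ and then $M\to\infty$, we obtain, for each $\varepsilon>0$,
$$\liminf_{r\to\infty}\mathbb E^x[1/X]\ge\mathbb E\big[1/(|Z_0|+\varepsilon)\big].$$
As $\varepsilon\to0$, the right side tends to $b^D|\Pi_s|$. Fatou's lemma in (13), with (5) and (E2), completes the proof of (8).

### 3.6 Conclusion

By (7) and (8), $P^N_{\rm vis}(r)/(\mathcal N_rf(r))\to\nu(\mathcal G)$. Rescaling the $\eta_i$ shows that $|\Pi_s|$ is homogeneous of degree $N$ in $y$. The substitution $y\mapsto y/\sqrt a$ therefore gives $\nu(\mathcal G)=K_{d,N}a^{-dN/2}b^D$. This proves Theorem 1.

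Let $\mathcal C$ be a closed set of shapes. Apply (8) to $\mathcal C\cap\mathcal K_j$ and use (7). The conditional probability that the chosen route has shape in $\mathcal C$ then has upper limit at most $\nu(\mathcal C)/\nu(\mathcal G)$. The portmanteau theorem gives Theorem 2(1).

Finally, suppose two vacant routes with shapes in $\mathcal K$ are at Hausdorff distance more than $C_{\mathcal K'}M\delta$. By (2), no box counted in $\Xi_M$ contains both, so $\Xi_M\ge2-o(1)$ by (6). Comparing (8) with (12), this event has probability at most
$$\big(\nu(\mathcal K'\setminus\mathcal K)+C_{\mathcal K'}/M+o(1)\big)\,\mathcal N_rf(r).$$
With (7), this proves Theorem 2(2). ∎

## 4. Proposition 4 for Boolean models and cylinders

We start with three observations that also serve in Section 5.

First, $T(S)$ is the measure of the set of obstacles meeting $S$. Hence
$$T(S\cup S')+T(S\cap S')\le T(S)+T(S').\tag{14}$$

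Second, for the shapes in (E2), every segment makes an angle at most $r^{-1/3}$ with $e_1$, and
$$|L_s|-r=(1+o(1))\,\mathcal E(s)/\lambda.\tag{15}$$

Third, we can compare tubes section by section.

**Lemma 8.** Let $k\ge2$, and let $\rho$ range over a compact subset of $(0,\infty)$. Let $S\subset B(2r)\subset\mathbb R^k$ be a connected union of at most $2n$ segments, containing $0$ and $\ell e_1$. Let $\operatorname{ex}(t)$ be the volume of the section of $B(S,\rho)$ at abscissa $t$, minus that of $B([0,\ell e_1],\rho)$.

* (a) $\operatorname{ex}\ge0$.
* (b) If $S$ has a point at distance $w'$ from $[0,\ell e_1]$, then $\int\operatorname{ex}\ge cw'^2/r-C$.
* (c) If $S$ has two points of abscissa $t\in[0,\ell]$ at distance $\Delta$, then $\operatorname{ex}(t)\ge c\min(1,\Delta)$.

*Proof.* The set $S$ has a point at each abscissa in $[0,\ell]$, which gives (a) there. Elsewhere use the balls around $0$ and $\ell e_1$. In (c), the section contains two balls of radius $\rho$ whose centres are $\Delta$ apart.

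For (b), suppose first that $S$ reaches an abscissa at distance $w'/2$ from $[0,\ell]$. Then $\int\operatorname{ex}\ge cw'-C$, which suffices because $w'\le2r$. Otherwise some segment has transversal extent at least $w'/(4n)$. Its length exceeds that of its projection $I$ on the axis by at least $cw'^2/r$. Integrate $\operatorname{ex}$ over the $\rho$-neighbourhood of $I$, and use (a) elsewhere. ∎

Both models of this section have the form
$$T_q(S)=\alpha\,\mathbb E|B(\varpi S,\varrho-q)|,$$
where the neighbourhood is taken in the $k$-dimensional range of $\varpi$. For the Boolean model, $k=d$ and $\varpi$ is the identity. For cylinders, $k=d-1$ and $\varrho=\rho$. In both cases
$$a=\alpha\kappa_{k-1}\mathbb E\big[\varrho^{k-1}|\varpi e_1|\big],\qquad b=\alpha(k-1)\kappa_{k-1}\mathbb E\big[\varrho^{k-2}|\varpi e_1|\big].$$
Also $\mathbb E[\varrho^{k-1}/|\varpi e_1|]<\infty$; for cylinders this uses $d\ge3$.

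**Proof of (E4).** The $\varrho$-neighbourhood of a segment of length $\ell$ has volume $\kappa_{k-1}\varrho^{k-1}\ell+\kappa_k\varrho^k$. Changing the radius by $q\le1$ changes this by at most
$$Cq(1+\ell)(1+\varrho)^{k-1}.\tag{16}$$
Taking expectations gives (E4).

**Proof of (E1).** Part (a) follows from Lemma 8(a), applied to $\varpi S$ with axis $\varpi e_1$. For (b) and (c) we may therefore restrict the expectation to an event.

Given a 2-dimensional subspace containing $e_1$, use the event that $\varrho\in[c,1/c]$ and that $\varpi$ moves each unit vector of the subspace by at most $1/10$. Its probability is positive and does not depend on the subspace.

For (b), take a subspace containing the far point. Lemma 8(b) gives $\int\operatorname{ex}\ge c\log^{14}r$ on the event.

For (c), the maximum $\Delta$ of $|g-\tilde g|$ is attained at an endpoint of $I$. Let $\zeta$ be the value of $g-\tilde g$ there, and take a subspace containing $\zeta$. For $t$ at distance between $|I|/40$ and $|I|/20$ from that endpoint, $|g(t)-\tilde g(t)-\zeta|\le\Delta/10$. So the projections of the two points over $t$ differ by at least $\Delta/2$ orthogonally to $\varpi e_1$.

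The projected segments make angles $o(1)$ with $\varpi e_1$. Slide one of the two points along its segment by $O(\Delta)=o(|I|)$. This produces two points with the same coordinate along $\varpi e_1$, at distance at least $\Delta/3$. These coordinates fill a subinterval of $[0,r|\varpi e_1|]$ of length at least $c|I|$. Now apply Lemma 8(c).

**Proof of (E2).** Write $L=L_s$. Since $T(\ell)=T(0)+a\ell$, inequality (14) gives $T(L)\le T(r)+a(|L|-r)$.

For the lower bound, let $e(\varpi)\ge0$ be the total length of the projected segments minus $r|\varpi e_1|$. By isotropy,
$$\alpha\kappa_{k-1}\mathbb E[\varrho^{k-1}e(\varpi)]=a(|L|-r).$$
Apply $|p+p'|\le|p|+\langle p,p'\rangle/|p|+|p'|^2/(2|p|)$ with $p=r\tau_i\varpi e_1$ and $p'=h\varpi(y_i-y_{i-1})$. The linear terms cancel on summing over $i$, so $e(\varpi)\le\mathcal E/|\varpi e_1|$.

On the event $\Omega_\varepsilon=\{|\varpi e_1|\ge\varepsilon,\ \varrho\le1/\varepsilon\}$, the projected segments are long and make angles $o(1)$ with $\varpi e_1$. After shortening by $o(1)$ at the bends, the right cylinders of radius $\varrho$ around them are disjoint. Adding the two end half-balls shows that the excess volume is at least $\kappa_{k-1}\varrho^{k-1}e(\varpi)-o(1)$. Off $\Omega_\varepsilon$ the excess is nonnegative. Thus
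$$T(L)-T(r)\ge a(|L|-r)-C\,\mathcal E\;\mathbb E\big[\varrho^{k-1}/|\varpi e_1|;\,\Omega_\varepsilon^c\big]-o(1).$$
The last expectation tends to $0$ with $\varepsilon$, so (15) gives (E2).

**Proof of (E3).** Fix $\varrho$ and $\varpi$ with $\varpi e_1\neq0$. The derivation of (4) applies to the projected paths, because $\langle\varpi\phi_z,u\rangle=\langle\phi_z,u\rangle$ for $u$ in the range of $\varpi$. By (3), non-bulk points contribute $O(\delta r_*)=o(1)$ to the volume difference. Since $r\delta=1$, cylindrical coordinates give
$$|B(\varpi L_F,\varrho-q\delta)|-|B(\varpi L_s,\varrho)|\to(k-1)\kappa_{k-1}\varrho^{k-2}|\varpi e_1|\int_0^1\!\!\int\psi(t,u)\,\sigma_\varpi(du)\,dt.$$
Here $\sigma_\varpi$ is the uniform probability measure on the unit sphere of $\operatorname{range}(\varpi)\cap e_1^\perp$.

By (3) and (16), we may take expectations by dominated convergence. The law of $\varpi$ is invariant under orthogonal maps fixing $e_1$. So the limit is $b\iint\psi\,du\,dt=W_s(F)-bq$. ∎

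## 5. Proposition 4 for Brownian interlacements

Let $G$ be the Green function of $\frac12\Delta$, and let $\mathcal I(\mu)=\iint G\,d\mu\,d\mu$. Let $\mu_K$ be the equilibrium measure of a compact set $K$. Then $U_K=1-G\mu_K$ is the probability that Brownian motion never hits $K$, and $\mu_K=\frac12\Delta U_K$. We use the following standard facts (see [11]).

* **(P1)** For $K\subset K'$,
$$\operatorname{cap}K'-\operatorname{cap}K=\int U_K\,d\mu_{K'}=\tfrac12\int|\nabla(U_K-U_{K'})|^2.$$
* **(P2)** For every finite measure $\mu$ on $K$, $\operatorname{cap}K\ge2\mu(K)-\mathcal I(\mu)$, with equality for $\mu_K$.
* **(P3)** $\mu_K(E)\le\operatorname{cap}E$. In particular, the $2\rho$-neighbourhood of a segment of length $\ell$ has mass at most $C(1+\ell)$.
* **(P4)** If $K$ is a union of balls of radius at least $\rho/2$, then $U_K\le C\operatorname{dist}(\cdot,K)$.
* **(P5)** Capacity does not increase under 1-Lipschitz maps.
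* **(P6)** Capacity does not increase under Schwarz symmetrization about an axis, which replaces each section orthogonal to the axis by a centred ball of equal volume. This follows from the Pólya–Szegő inequality [12].

Put $\Phi(x)=\log x$ if $d=3$, and $\Phi(x)=1-x^{3-d}$ if $d\ge4$. Then $\Phi'(1)=\chi$. Brownian motion in $\mathbb R^m$ started at radius $\sigma\in[\rho,R]$ reaches radius $R$ before radius $\rho$ with probability
$$\Phi(\sigma/\rho)/\Phi(R/\rho).\tag{17}$$

### 5.1 The equilibrium measure in the bulk

The next lemma adapts [3, Lemma 2.2], which treats straight tubes.

**Lemma 9.** Let $L$ be $[0,re_1]$, or $L_s$ for a fixed $s\in\mathcal G$. Let $K=B(L,\rho')$ with $\rho'\in[\rho/2,2\rho]$. Uniformly over $\rho'$ and over points $x\notin K$ within a bounded distance of a bulk point $p$,
$$U_K(x)=(1+o(1))\,\lambda\,\Phi\big(\operatorname{dist}(x,L)/\rho'\big)+O(r^{-10}).$$

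*Proof.* In $B(p,r_*/2)$ the set $K$ coincides with an infinite cylinder. Put $R=r_*/\log^2r$. Stop the motion when its distance from the axis of this cylinder reaches $\rho'$ or $R$.

From any point within $R$ of the axis, the motion has probability at least $c$ of being stopped before it moves a distance $3R$. So it leaves $B(p,r_*/3)$ before being stopped with probability at most $Ce^{-c\log^2r}$. Also $\Phi(R/\rho')\sim1/\lambda$. By (17), it remains to show that from distance at least $R$ from $L$, the motion hits $K$ with probability $o(1)$.

The function $x\mapsto\int_L|x-x'|^{2-d}dx'$ is positive and superharmonic, and is at least $c/\lambda$ on $K$. At distance at least $R$ from $L$, it is at most
$$C\int_0^{2r}(R+\sigma)^{2-d}d\sigma=o(1/\lambda).$$
Optional stopping finishes the proof. ∎

Suppose $B(L,\rho-o(1))\subset K'\subset B(L,\rho+o(1))$. Use coordinates $(\sigma,\zeta)\in\mathbb R\times\mathbb R^m$ centred at a bulk point and aligned with $L$. By Lemma 9 and monotonicity, $U_{K'}/\lambda\to\Phi(|\zeta|/\rho)^+$ locally uniformly. Half the distributional Laplacian of this limit is $\chi/(2\rho)$ times surface measure on $\{|\zeta|=\rho\}$. Therefore
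$$\alpha\mu_{K'}/\lambda\to a\,d\sigma\,du\quad\text{on the cylinder }\{(\sigma,\rho u)\},\tag{18}$$
vaguely, and uniformly in the bulk point.

By (P3), the non-bulk part has mass $O(r_*)$. Summing (18) over unit slabs recovers the known asymptotics [3]
$$T(r)\sim a\lambda r.\tag{19}$$

### 5.2 Proof of (E3) and (E4)

Let $K'=B(L_F,\rho-q\delta)$ and $K=B(L_s,\rho-M\delta)$, with $M$ as in (3). By (4) and Lemma 9, on the bulk part of $\partial K'$,
$$U_K=\lambda\delta\,\frac\chi\rho\,\big(\psi(t,u)+M+o(1)\big).$$
By (P3) and (P4), the rest of $\partial K'$ contributes $O(\delta r_*)=o(1)$ to $\int U_K\,d\mu_{K'}$. Sum (18) over unit slabs, and use (P1) and $r\delta\lambda^2=1$. This gives
$$\alpha(\operatorname{cap}K'-\operatorname{cap}K)\to\frac{\chi a}\rho\iint(\psi+M)\,du\,dt=W_s(F)-bq+bM.$$
Subtracting the same formula for $F=\{0\}$ and $q=0$ proves (E3).

For (E4), facts (P1), (P3) and (P4) give $T(\ell)-T_q(\ell)\le Cq(1+\ell)$. This suffices if $\ell\le r^{1/3}$. For larger $\ell$, apply Lemma 9 and (19) at length $\ell$:
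$$T(\ell)-T_q(\ell)\le C(q\lambda_\ell+\ell^{-10})\lambda_\ell\,\ell+Cq\,\ell e^{-\sqrt{\log\ell}}\le C(1+q\ell\lambda_\ell^2).$$
Since $\lambda_\ell\le3\lambda_r$, (E4) follows.

### 5.3 Proof of (E1)

Let $K=B([0,re_1],\rho)$, and let $K^*$ be the Schwarz symmetrization of $B(S,\rho)$ about $\mathbb Re_1$. By Lemma 8(a), $K^*\supset K$. By (P6) and (P1),
$$T(S)-T(r)\ge\frac\alpha2\int|\nabla\omega|^2,\qquad\omega=U_K-U_{K^*}.$$
This proves (a). Note that $\omega=U_K$ and $\nabla\omega=\nabla U_K$ almost everywhere on $K^*$.

From outside $B(3r)$, Brownian motion avoids $K\subset B(2r)$ with probability at least $c$. So (17), with $R=3r$, gives
$$U_K(t,\zeta)\ge c\lambda\min(1,|\zeta|-\rho).$$
Harnack's inequality along an outward radial segment then gives $U_K\ge c\lambda$ at every point at distance at least $1$ from $K$.

For $t\in[0,r]$, let $\rho(t)$ be the radius of the section of $K^*$, and put $\varepsilon(t)=\min(1,\rho(t)-\rho)$. Then $\varepsilon(t)\ge c\min(1,\operatorname{ex}(t))$. Along each radial segment $\rho\le|\zeta|\le\rho+\varepsilon(t)$, the function $U_K$ rises from $0$ to at least $c\lambda\varepsilon(t)$. By the Cauchy–Schwarz inequality,
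$$\int|\nabla\omega|^2\ge c\lambda^2\int_0^r\varepsilon(t)\,dt.\tag{20}$$
In (c), $|g-\tilde g|$ is at least half its maximum on a quarter of $I$. So (20) and Lemma 8(c) prove (c).

Let $V$ be the volume of the part of $K^*$ at distance at least $1$ from $K$. Sobolev's inequality gives
$$\int|\nabla\omega|^2\ge c\lambda^2V^{(d-2)/d}.$$
In case (b), Lemma 8(b) yields
$$c\log^{14}r\le|K^*\setminus K|\le C+C\int_0^r\varepsilon(t)\,dt+V.$$
Combining the last two displays with (20), we get $T(S)-T(r)\ge c\lambda^2\log^{14/3}r\ge\log^2r$.

### 5.4 Proof of (E2)

By (14), applied to overlapping segments, the increasing function $T(\ell)$ is midpoint concave, hence concave. For $0<\ell\le r$,
$$\frac{T(2r)-T(r)}r\le\frac{T(r+\ell)-T(r)}\ell\le\frac{T(r)}r.$$
Both bounds are $(a+o(1))\lambda$ by (19). Writing $L=L_s$, we obtain from (15) that $T(|L|)-T(r)=(a+o(1))\mathcal E$. It therefore suffices to prove
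$$T(|L|)-o(1)(1+\mathcal E)\le T(L)\le T(|L|)+o(1).\tag{21}$$

**Upper bound.** Let $\vartheta=o(1)$ be the sum of the bending angles of $L$. We construct a 1-Lipschitz map from $B([0,(|L|+\rho\vartheta)e_1],\rho)$ onto $B(L,\rho)$, of the form
$$\sigma e_1+\zeta\longmapsto\gamma(\sigma)+R(\sigma)\zeta\qquad(\zeta\perp e_1).$$

The curve $\gamma$ runs along $L$ at unit speed and is continued linearly beyond the ends. While it moves, $R$ is a constant rotation with $Re_1=\gamma'$. At each bend $\gamma$ pauses, and $R$ turns in the plane of the bend at angular speed $1/\rho$.

During a pause, $R'\zeta$ is parallel to $Re_1$ and has norm at most $|\zeta|/\rho\le1$. So the differential has norm at most $1$ wherever it exists. The domain is convex, so the map is 1-Lipschitz.

A point of $B(L,\rho)$ whose nearest point on $L$ is not a bend clearly lies in the image. If the point of $L$ nearest to $p$ is a bend $x_i$, then $\langle p-x_i,R(\sigma)e_1\rangle$ vanishes at some time during the pause, so $p$ lies in the image too. By (P5),
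$$T(L)\le T(|L|+\rho\vartheta)\le T(|L|)+o(1).$$

**Lower bound.** Let $\mu$ be the equilibrium measure of $B([0,|L|e_1],\rho)$. Let the $k$th segment of $L$ have length $\ell_k$ and angle $\theta_k\le r^{-1/3}$ with $e_1$. Choose a rotation $R_k$ taking $e_1$ to its direction, with $\|R_k-\mathrm{Id}\|\le\theta_k$.

Now let $\gamma$ be the arclength parametrization of $L$, continued linearly. Divide $[-\rho,|L|+\rho]$ into the intervals $I_k$ on which $\gamma$ is affine, and call the division points *cuts*. Define
$$\Lambda(\sigma e_1+\zeta)=\gamma(\sigma)+R_k\zeta\qquad(\sigma\in I_k).$$
This maps each piece of the straight tube isometrically into $B(L,\rho)$. By (P2),
$$T(|L|)-T(L)\le\alpha\iint\big(G(\Lambda x,\Lambda x')-G(x,x')\big)\,\mu(dx)\,\mu(dx').\tag{22}$$
Pairs in the same piece contribute zero. Consider pairs $x=(\sigma,\zeta)$ and $x'=(\sigma',\zeta')$ in different pieces, and put $p=|\sigma-\sigma'|$.

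*Pairs with $p\le r^{-1/6}$.* The point $x$ lies in a band of half-width $r^{-1/6}$ on the lateral surface, around a cut. Such a band shrinks to a $(d-2)$-sphere, which has capacity zero. By (P3) its mass is $o(1)$. The potential of $\Lambda_*\mu$ is at most $n$, since each piece of $\mu$ has potential at most $1$. So these pairs contribute at most $o(1)$.

*Pairs with $p>r^{-1/6}$.* Say $\sigma<\sigma'$. The chord $\gamma(\sigma')-\gamma(\sigma)$ has first coordinate at least $p-\sum_k\theta_k^2\min(p,2\ell_k)$. Its transversal part has norm at most $r^{-1/3}p$. Taking the inner product of $\Lambda x'-\Lambda x$ with $(x'-x)/|x'-x|$ gives
$$|\Lambda x'-\Lambda x|\ge|x'-x|-Cr^{-1/3}-\sum_k\theta_k^2\min(p,2\ell_k).$$
The relative loss is $o(1)$. So the integrand in (22) is at most
$$C\,G(x,x')\Big(\frac{r^{-1/3}}p+\sum_k\theta_k^2\min(1,\ell_k/p)\Big).\tag{23}$$

In the first term of (23), $p$ is at least $r^{-1/6}$ and at least the distance from $\sigma$ to the nearest cut. Integrate in $x'$ using $G\mu\le1$, and then in $x$ using (P3) on unit slabs. The result is $O\big(r^{-1/3}(r^{1/6}+\log r)\big)=o(1)$.

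Consider next the integral multiplying $\theta_k^2$. Pairs in which $\sigma$ or $\sigma'$ is within $2r_*$ of a cut or an end contribute $O(r_*)=o(\lambda\ell_k)$. Elsewhere unit slabs have mass $O(\lambda)$, by (18). There are $O(j)$ pairs of unit slabs at distance $j$ that are separated by a cut. Hence the remaining pairs contribute at most
$$C\lambda^2\int_1^{2r}p^{3-d}\min(1,\ell_k/p)\,dp.$$
For $d\ge4$ this is $O(\log r)$. For $d=3$ it is $O(\lambda^2\ell_k\log\log r)$, because $\ell_k\ge r\log^{-A}r$. In both cases it is $o(\lambda\ell_k)$.

Finally, $\theta_k\le|v_k|h/r$ gives $\sum_k\theta_k^2\lambda\ell_k\le C\mathcal E$. This proves (21) and completes the proof of Proposition 4. ∎

## 6. Proof of Proposition 3

In this section constants depend only on $d$. Positivity of $K_{d,N}$ is clear, since $|\Pi_s|>0$ on $\mathcal G$.

Write $\Pi_s=\Pi(\tau,v)$. Adding one vector to all the $v_i$ amounts to a shear in $z$, so it preserves $|\Pi|$. For fixed $t$, the measure $e^{-\mathcal E}dy$ is $(2\pi)^{mN/2}\prod_i\tau_i^{m/2}$ times the law of a Brownian bridge at the times $t_i$. By shear invariance we may replace the bridge by Brownian motion. Thus
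$$K_{d,N}=d\kappa_d(2\pi)^{mN/2}\int_{0<t_1<\dots<t_N<1}\ \prod_{i=1}^n\tau_i^{m/2}\ \mathbb E|\Pi(\tau,v)|\,dt,\qquad v_i=\frac{X_i}{\sqrt{\tau_i}},\tag{24}$$
where the $X_i$ are independent standard Gaussian vectors in $\mathbb R^m$.

The support function of $\Pi$ is within constant factors of
$$\tau_n|\xi_n|+\sum_{i=1}^N\big(\tau_i^2|\xi_i-\eta_iv_i|^2+\tau_{i+1}^2|\xi_i-\eta_iv_{i+1}|^2\big)^{1/2}.$$
This is the support function of a product of ellipsoids. Computing their determinants gives
$$|\Pi|=e^{O(n)}\,\tau_n^m\prod_{i=1}^N|v_{i+1}-v_i|\,\tau_i\tau_{i+1}(\tau_i+\tau_{i+1})^{m-1}.$$

The $i$th factor is at most $(1+|X_i|)(1+|X_{i+1}|)(\tau_i+\tau_{i+1})^{m+1/2}$. By the AM–GM inequality, the integrand in (24) is at most $C^nn^{-N(3m+1)/2}$. The simplex has volume $1/N!$. This gives finiteness and the upper bound.

For the lower bound, restrict to the region where all $\tau_i\ge1/(2n)$, which has volume $2^{-N}/N!$. Restrict also to the event that the first coordinate of $(-1)^iX_i$ is at least $1$ for all $i$, which has probability $c^n$. Each factor is then at least $(2n)^{-m-1/2}$. Hence $K_{d,N}=N^{-3dN/2}e^{O(N)}$.

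For $N=0$ we have $\phi_z(t)=tz$. So $\Pi$ is the ball in $\mathbb R^m$ of radius $\kappa_{d-2}/(4(d-1)\kappa_{d-1})$, which gives $K_{d,0}$.

For $d=2$, use the $2N+1$ free endpoint values of $\phi_z$ as coordinates. The Jacobian is $\prod_i|v_{i+1}-v_i|$. In these coordinates the body is the product of a segment of length $\tau_1/4$ and $N$ planar zonoids, of areas
$$2(\tau_i/4)^2\int_0^1\!\!\int_0^1|t-t'|\,dt\,dt'=\tau_i^2/24\qquad(2\le i\le n).$$
For $N=1$ we have $\mathbb E|v_2-v_1|=\sqrt{2/(\pi\tau_1\tau_2)}$. So (24) gives
$$K_{2,1}=\frac{4\pi}{96}\int_0^1t(1-t)^2\,dt=\frac\pi{288}.\qquad∎$$
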